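\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ioT}{\int_{\Omega_T}}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ho}{W^{1,2}(\Omega)}

\title[Two cell populations with different mobilities]{Global existence for two cell populations with different mobilities in any space dimension}
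\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the global existence of weak solutions to a cross-diffusion system for two cell populations driven by the common pressure $(u_1+u_2)^\gamma$. The two mobilities, the exponent $\gamma>0$ and the space dimension are arbitrary. The initial densities need only be bounded and non-negative, and each population may have its own drift. For different mobilities or different drifts, existence for general data was known only in one dimension. The proof combines a family of Kruzhkov type entropies with an inequality in Fourier space, in which the entropy is chosen according to the frequency.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge1$, with outer unit normal $\mathbf n$. We study the problem
\begin{align}
\pt u_1-\mu\mdiv(u_1\nabla w^\gamma)+\mdiv(u_1b_1)&=R_1&&\text{in }\ot=\Omega\times(0,T),\label{e1}\\
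\pt u_2-\nu\mdiv(u_2\nabla w^\gamma)+\mdiv(u_2b_2)&=R_2&&\text{in }\ot,\label{e2}\\
(\mu u_1\nabla w^\gamma-u_1b_1)\cdot\mathbf n=(\nu u_2\nabla w^\gamma-u_2b_2)\cdot\mathbf n&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
(u_1,u_2)|_{t=0}&=(u_1^{(0)},u_2^{(0)})&&\text{on }\Omega,\label{e4}
\end{align}
where
\[
w=u_1+u_2,\qquad R_i=u_1F_i(w)+u_2G_i(w),\quad i=1,2.
\]
Our hypotheses are:
\begin{enumerate}
\item[(H1)] $F_i,G_i$ are continuous on $[0,\infty)$, $F_2\ge0$, $G_1\ge0$, and for some $\Lambda\ge0$ we have $F=F_1+F_2\le\Lambda$ and $G=G_1+G_2\le\Lambda$;
\item[(H2)] $\mu,\nu,\gamma\in(0,\infty)$;
\item[(H3)] $u_1^{(0)},u_2^{(0)}\in L^\infty(\Omega)$ are non-negative;
\item[(H4)] $b_1,b_2\in L^\infty(\ot;\R^d)$ and $\mdiv b_1,\mdiv b_2\in L^1(\ot)$.
\end{enumerate}
Here $u_1,u_2$ are the densities of two types of cells. They move by Darcy's law under the pressure $w^\gamma$, with mobilities $\mu$ and $\nu$, and $R_1,R_2$ account for growth, death and change of type \cite{GPS,LLP}. The given fields $b_1,b_2$ are external drifts. The tissue growth model proper is the case $b_1=b_2=0$.

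For that model Price and Xu \cite{PX} constructed a weak solution when $\mu=\nu$, $\gamma>1$ and $u_i^{(0)}\in\Ho$, and they left the case $\mu\ne\nu$ open. The purpose of this paper is to settle it.

We write $\mu_1=\mu$, $\mu_2=\nu$, $w^{(0)}=u_1^{(0)}+u_2^{(0)}$ and
\[
\Phi(s)=\frac{\gamma}{\gamma+1}s^{\gamma+1}.
\]

\begin{definition}\label{def}
A pair $(u_1,u_2)$ is a weak solution to \eqref{e1}--\eqref{e4} if:
\begin{enumerate}
\item[(D1)] $u_1,u_2$ are non-negative and bounded, $\pt u_i\in L^2(0,T;(\Ho)^*)$, and $w^{\gamma+1}\in L^2(0,T;\Ho)$;
\item[(D2)] for $i=1,2$ we have $u_i(\cdot,0)=u_i^{(0)}$ and, for all $\varphi\in L^2(0,T;\Ho)$,
\[
\int_0^T\langle\pt u_i,\varphi\rangle\,dt+\ioT\left(\mu_iu_i\nabla w^\gamma-u_ib_i\right)\cdot\nabla\varphi\,dxdt=\ioT R_i\varphi\,dxdt.
\]
Here $u_i\nabla w^\gamma$ means $\frac{u_i}{w}\nabla\Phi(w)$ where $w>0$, and $0$ where $w=0$.
\end{enumerate}
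\end{definition}

If $\gamma\ge1$ and $w^{\frac{\gamma+1}2}\in L^2(0,T;\Ho)$, then $u_i\nabla w^\gamma$ is the ordinary product, and we recover the notion of solution used in \cite{PX}.

\begin{theorem}\label{mth}
Under \textup{(H1)--(H4)}, problem \eqref{e1}--\eqref{e4} has a weak solution with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Along a sequence $\ep\to0$, solutions of the viscous problem \eqref{a1}--\eqref{a2} satisfy
\[
u_i^{(\ep)}\to u_i\ \text{ weak$^*$ in }L^\infty(\ot),\qquad (w^{(\ep)})^{\gamma+1}\to w^{\gamma+1}\ \text{ strongly in }L^2(0,T;\Ho).
\]
\item[\textup{(ii)}] $w^{\frac{\gamma+1}2}\in L^2(0,T;W^{1,2}_\loc(\Omega))$.
\item[\textup{(iii)}] If $b_1=b_2=0$, then $w^{\frac{\gamma+1}2}\in L^2(0,T;\Ho)$ and $w\le e^{\Lambda t}\|w^{(0)}\|_\infty$. If moreover $F,G\le0$ on $[w_p,\infty)$ and $w^{(0)}\le w_p$ for some $w_p>0$, then $w\le w_p$.
\end{enumerate}
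\end{theorem}

In \cite{PX} it is assumed that $F_i,G_i\ge0$ on $[0,w_p)$, that $F,G\le0$ on $[w_p,\infty)$, and that $w^{(0)}\le w_p$. The four functions then vanish at $w_p$. If we replace them by $0$ on $(w_p,\infty)$, then (H1) holds, and by (iii) the replacement does not affect the equations. Thus the main theorem of \cite{PX} remains true without the conditions $\mu=\nu$, $\gamma>1$ and $u_i^{(0)}\in\Ho$.

Let us recall what is known. When $\mu=\nu$ and $b_1=b_2$, the total density solves a porous medium equation, and this yields strong compactness of the pressure gradient in every dimension. See Gwiazda, Perthame and \'Swierczewska-Gwiazda \cite{GPS}, Price and Xu \cite{PX}, Jacobs \cite{J} and David \cite{D}. For $\mu\neq\nu$, one-dimensional segregated solutions go back to \cite{BGHP}, and travelling waves were studied in \cite{LLP}. In several dimensions there are local classical solutions \cite{DHJ} and global measure-valued solutions \cite{HJ}.

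The closest results are two recent ones, both for $d=1$. Elbar \cite{El} obtained global weak solutions on the circle for $\mu\ne\nu$, with $\gamma=1$ and no reaction or drift, and stated the higher dimensional case as open. Skrzeczkowski \cite{Sk} treated $\mu=\nu$ with independent drifts, after earlier work in \cite{MP1,ES,MP2}. His theorem also allows fast diffusion and nonlocal interactions, which we do not consider. Both proofs apply the div-curl lemma to pairs of conservation laws, which requires $d=1$. To our knowledge, Theorem \ref{mth} is the first global existence result for weak solutions with general data and $d\ge2$, both for different mobilities and for independent drifts.

The difficulty is to pass to the limit in $u_i\nabla w^\gamma$. The total density is compact, but the fraction $c=u_1/w$ and the velocity $-\nabla w^\gamma$ may both oscillate. To explain our approach, freeze $w$ and $b_i$ near a point and drop the reaction terms. Write $-\nabla w^\gamma=\bv_*+g$, where $\bv_*$ is constant and $g$ is an oscillating gradient, and put $V_i=\mu_i\bv_*+b_i$. The system becomes
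\[
\pt c+\mdiv\big(c(V_1+\mu g)\big)=0,\qquad \pt(1-c)+\mdiv\big((1-c)(V_2+\nu g)\big)=0.
\]
For $k\in[0,1]$, multiply these by $(1-k)/\mu$ and $-k/\nu$ and add. This gives a continuity equation for $c-k$, and hence formally
\begin{equation}\label{model}
L_k|c-k|+\mdiv\big(|c-k|g\big)=0,\qquad L_k=\frac{1-k}{\mu}(\pt+V_1\cdot\nabla)+\frac k\nu(\pt+V_2\cdot\nabla).
\end{equation}
At each space-time frequency we use \eqref{model} with the value of $k$ for which the symbol of $L_k$ vanishes. If there is no such value, we use a convex combination of the cases $k=0$ and $k=1$. The first term then drops out, and $|c-k|g$ is orthogonal to $g$ at that frequency. Although $k$ now depends on the frequency and $c$ on the position, the sum over all frequencies has a sign.

To state this, let $\FT f=\hat f$ be the unitary Fourier transform on $\R^{d+1}$, with variable $\eta=(\xi,\tau)$ dual to $(x,t)$. A norm without subscript is that of $L^2(\R^{d+1})$.

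\begin{proposition}\label{pos}
Let $c:\R^{d+1}\to[0,1]$ be measurable, $g\in L^2(\R^{d+1};\R^d)$ and $k_0,\dots,k_N\in[0,1]$. Let $\pi_0,\dots,\pi_N$ be non-negative measurable functions of $\eta$ with sum $1$, and put $K=\sum_jk_j\pi_j$. Then
\begin{equation}\label{posi}
\sum_{j=0}^N\re\int\pi_j\,\FT\big(|c-k_j|g\big)\cdot\overline{\hat g}\,d\eta\ \ge\ \big\|\FT(cg)-K\hat g\big\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $0<s<1$ let $\chi_s=\mathbf 1_{\{c>s\}}$ and $\omega_s=\sum_{j:\,k_j>s}\pi_j$. We have
\[
|c-k|=\int_0^1\big(\chi_s+\mathbf 1_{\{k>s\}}-2\chi_s\mathbf 1_{\{k>s\}}\big)ds .
\]
By Plancherel's theorem and $\chi_s^2=\chi_s$, the left side of \eqref{posi} equals
\[
\int_0^1\left(\|\FT(\chi_sg)\|^2+\int\omega_s|\hat g|^2d\eta-2\re\int\FT(\chi_sg)\cdot\omega_s\overline{\hat g}\,d\eta\right)ds .
\]
Since $\omega_s\ge\omega_s^2$, this is at least $\int_0^1\|\FT(\chi_sg)-\omega_s\hat g\|^2ds$. Now apply Jensen's inequality, noting that $\int_0^1\chi_sds=c$ and $\int_0^1\omega_sds=K$.
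\end{proof}

If $g\wto0$, then also $K\hat g\wto0$. So if the left side of \eqref{posi} tends to zero, then $cg\wto0$, which is what we need.

Proposition \ref{pos} and the way it is used are the new points of the paper. The viscous approximation and the logarithmic estimate follow \cite{PX}, and the final upgrade to strong convergence is an energy argument of the kind used in \cite{PX,J,Sk}. The use of additional entropies for these systems comes from \cite{El,Sk}; ours are modelled on those of Kruzhkov \cite{Kr}. Localizing oscillations in frequency is the idea behind the H-measures of Tartar \cite{T} and G\'erard \cite{G}, which Panov \cite{P} combined with Kruzhkov entropies for scalar conservation laws.

We do not prove strong convergence of the individual densities, and the argument is specific to two populations. Nor do we claim uniqueness, which can fail in the presence of drifts \cite{CJSY,EP}.

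Section 2 contains the construction of approximate solutions. Section 3 contains the proof of Theorem \ref{mth} and its extension to $\Omega=\R^d$.

\section{The approximate problems}

Let $W(0,T)$ be the space of all $f\in L^2(0,T;\Ho)$ with $\pt f\in L^2(0,T;(\Ho)^*)$. It is compactly embedded in $L^2(\ot)$, and we use the usual chain rule in $t$ for its elements without comment. We also use the embedding
\begin{equation}\label{emb}
\|f\|^2_{L^{2\chi}(\ot)}\le C\left(\sup_t\io f^2dx+\ioT|\nabla f|^2dxdt\right),\qquad\chi=1+\frac2d,
\end{equation}
see \cite[Chap.~I]{DB}. Three further known results will be needed. The first is \cite[Lemma 2.1]{PX}; see also \cite[Lemma 1.5]{AL}.

\begin{lemma}\label{chain}
Let $f\ge0$ be bounded, with $\Phi(f)\in L^2(0,T;\Ho)$ and $\pt f\in L^2(0,T;(\Ho)^*)$. Put $\Psi(s)=\int_0^s\Phi$. Then
\[
\io\Psi(f(x,T))dx-\io\Psi(f(x,0))dx=\int_0^T\langle\pt f,\Phi(f)\rangle dt.
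\]
\end{lemma}

\begin{lemma}[Higher integrability \cite{GS,KL}]\label{mey}
Let $Q'\Subset Q$ be space-time cylinders, and let $f$ be a weak solution of $\pt f-\mdiv(D\nabla f)=f_0+\mdiv\mathbf f$ in $Q$, where $D$ is measurable. Suppose that $\lambda\le D\le1/\lambda$ and that $|f|$, $|f_0|$, $|\mathbf f|$ and $\|\nabla f\|_{L^2(Q)}$ are at most $1/\lambda$. Then $\|\nabla f\|_{L^q(Q')}\le C$, where $q>2$ and $C$ depend only on $\lambda,d,Q,Q'$.
\end{lemma}

\begin{lemma}[Murat \cite{Mu}; see also {\cite[Chap.~1]{Ev}}]\label{murat}
Let $Q\subset\R^{d+1}$ be bounded and open. Suppose a sequence is bounded in $W^{-1,q}(Q)$ for some $q>2$, and is the sum of a sequence precompact in $W^{-1,2}(Q)$ and a locally bounded sequence of Radon measures. Then it is precompact in $W^{-1,2}_\loc(Q)$.
\end{lemma}

For $0<\ep\le1$ and $i=1,2$ we consider
\begin{gather}
\pt u_i+\mdiv J_i=R_i\ \text{ in }\ot,\qquad J_i=-\mu_i\frac{u_i}{w}\nabla\Phi(w)+u_ib_i-\ep\nabla u_i,\label{a1}\\
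J_i\cdot\mathbf n=0\ \text{ on }\partial\Omega\times(0,T),\qquad u_i(\cdot,0)=u_i^{(0)}.\label{a2}
\end{gather}
Put $c=u_1/w$, with $c=0$ where $w=0$, and define
\[
a(k)=\mu k+\nu(1-k),\qquad E=u_1b_1+u_2b_2,\qquad R=R_1+R_2 .
\]
The sum of the two equations in \eqref{a1} is
\begin{equation}\label{aw}
\pt w+\mdiv J=R,\qquad J=J_1+J_2=-a(c)\nabla\Phi(w)+E-\ep\nabla w .
\end{equation}

\begin{theorem}\label{athm}
Assume \textup{(H1)--(H4)}. There is a number $M_0$, independent of $\ep$, such that \eqref{a1}--\eqref{a2} has a weak solution in $W(0,T)^2$ with $u_1,u_2\ge0$ and $w\le M_0$. If $b_1=b_2=0$, this solution obeys the pointwise bounds in Theorem \textup{\ref{mth}(iii)}.
\end{theorem}

\begin{proof}
Let $m=\max\{1,\|w^{(0)}\|_\infty\}$ and $M>m$. Given $(v_1,v_2)\in L^2(\ot)^2$, set
\[
\tilde v_i=v_i^+\min\left\{1,\frac{M}{v_1^++v_2^+}\right\},\qquad\tilde w=\tilde v_1+\tilde v_2,\qquad D_i=\gamma\mu_i\tilde v_i\tilde w^{\gamma-1},
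\]
with $D_i=0$ where $\tilde w=0$, and let $\tilde R_i=\tilde v_1F_i(\tilde w)+\tilde v_2G_i(\tilde w)$. All of these are bounded continuous functions of $(v_1,v_2)$. Solve in turn the linear, uniformly parabolic equations
\begin{align}
\pt w-\mdiv\big((D_1+D_2+\ep)\nabla w-\tilde v_1b_1-\tilde v_2b_2\big)&=\tilde R_1+\tilde R_2,\label{lin1}\\
\pt u_i-\mdiv\big(\ep\nabla u_i+D_i\nabla w-\tilde v_ib_i\big)&=\tilde R_i,\label{lin2}
\end{align}
with no-flux boundary conditions and initial data $w^{(0)}$ and $u_i^{(0)}$. Each has a unique solution in $W(0,T)$, bounded there independently of $(v_1,v_2)$. The difference $w-u_1-u_2$ solves the heat equation with zero data, so $w=u_1+u_2$.

The map $(v_1,v_2)\mapsto(u_1,u_2)$ has precompact range in $L^2(\ot)^2$. It is also continuous. Indeed, if the arguments converge in $L^2$, then along a subsequence the coefficients converge boundedly a.e.\ and the solutions converge weakly in $W(0,T)$, and uniqueness identifies the limit. Schauder's theorem gives a fixed point.

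At the fixed point we have $\tilde v_i=D_i=0$ and $\tilde R_i\ge0$ on $\{u_i<0\}$, by (H1). Testing \eqref{lin2} with $\min\{u_i,0\}$ gives $u_i\ge0$. Hence $\tilde w=\min\{w,M\}$.

It remains to remove the truncation, which we do by Moser iteration. Let $y=\max\{\tilde w,m\}$ and $q\ge2$, and test \eqref{lin1} with $y^{q-1}-m^{q-1}$. This is a non-negative, non-decreasing Lipschitz function of $w$. Its primitive vanishing at $0$ is zero at $t=0$, and by Young's inequality it is at least $\frac1{2q}y^q-2m^q$. Also $D_1+D_2\ge\gamma\min\{\mu,\nu\}$ where $w\ge m$, while $|\tilde v_1b_1+\tilde v_2b_2|\le Cy$ and $\tilde R_1+\tilde R_2\le\Lambda y$. Another use of Young's inequality gives
\[
\io y^q(x,t)dx+\int_0^t\!\!\io|\nabla y^{q/2}|^2\le Cq^2\left(m^q+\int_0^t\!\!\io y^q\right),
\]
with $C$ independent of $q,M,\ep$. For $q=2$, Gronwall's inequality bounds $\|y\|_{L^2(\ot)}$. For general $q$, \eqref{emb} and $y\ge m$ give
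\[
\|y\|_{L^{q\chi}(\ot)}\le(Cq^2)^{1/q}\|y\|_{L^q(\ot)}.
\]
Iterating with $q=2\chi^j$, we find $y\le M_0$ with $M_0$ independent of $M$ and $\ep$. Choose $M>M_0$. Then $w\le M_0$, and the fixed point solves \eqref{a1}--\eqref{a2}.

If $b_1=b_2=0$, test \eqref{aw} with $(w-e^{\Lambda t}\|w^{(0)}\|_\infty)^+$ and use $R\le\Lambda w$ and Gronwall's inequality. For the bound by $w_p$, test with $(w-w_p)^+$.
\end{proof}

\section{Proof of Theorem \ref{mth}}

We prove the theorem through a sequence of lemmas. The first two give the estimates and the compactness of the total density. The next two give additional information away from vacuum, and the last two identify the limit of the fluxes. Constants $C$ do not depend on $\ep$.

\begin{lemma}\label{est}
The solutions given by Theorem \ref{athm} satisfy
\begin{equation}\label{est1}
\ioT\left(|\nabla\Phi(w)|^2+|J_1|^2+|J_2|^2\right)dxdt\le C
\end{equation}
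and, for every $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{est2}
\ioT\zeta^2\left(\big|\nabla w^{\frac{\gamma+1}2}\big|^2+\ep|\nabla u_1|^2+\ep|\nabla u_2|^2\right)dxdt\le C(\zeta).
\end{equation}
If $b_1=b_2=0$, one may also take $\zeta\equiv1$.
\end{lemma}

\begin{proof}
Testing \eqref{aw} with $\Phi(w)$ bounds $\nabla\Phi(w)$ in $L^2(\ot)$, because $a(c)\ge\min\{\mu,\nu\}$ and $E,R$ are bounded. Testing \eqref{a1} with $\ep u_i$ then bounds $\ep\nabla u_i$ in $L^2(\ot)$. This proves \eqref{est1}.

For $0<\sigma<1$ let $l(s)=\ln\frac{s+\sigma}{M_0+1}$, which is negative on $[0,M_0]$. Test \eqref{a1} with $\mu_i^{-1}\zeta^2l(u_i)$. The functions $u_il(u_i)$ and $\int_0^{u_i}l$ are bounded uniformly in $\sigma$. So the time derivative gives a bounded contribution. So does the term $\ep\, l(u_i)\nabla u_i\cdot\nabla\zeta^2$, after an integration by parts. By (H1) we have $R_i\ge-Cu_i$, and hence $R_il(u_i)\le C$. The drift term
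\[
\ioT u_ib_i\cdot\nabla(\zeta^2l(u_i))=\ioT u_il(u_i)b_i\cdot\nabla\zeta^2-\ioT\left(\int_0^{u_i}\frac{s\,ds}{s+\sigma}\right)\mdiv(\zeta^2b_i)
\]
is bounded by (H4). Finally, $u_i|l(u_i)|\le Cw^{1-\min\{\gamma,1\}/2}$, so that $w^{\gamma-1}u_i|l(u_i)|\le Cw^{\gamma/2}$. Summing over $i$ we obtain
\begin{equation}\label{log}
\ioT\zeta^2\left(I_\sigma+\frac{\ep S_\sigma}{\max\{\mu,\nu\}}\right)\le C+C\ioT|\zeta|w^{\gamma/2}|\nabla w|,
\end{equation}
where
\[
I_\sigma=\gamma w^{\gamma-1}\sum_i\frac{u_i}{u_i+\sigma}\nabla u_i\cdot\nabla w,\qquad S_\sigma=\sum_i\frac{|\nabla u_i|^2}{u_i+\sigma},
\]
and $I_\sigma=0$ where $w=0$.

We let $\sigma\to0$ with $\ep$ fixed. Since $\frac{u_i}{u_i+\sigma}\le\frac w{w+\sigma}$ and $(|\nabla u_1|+|\nabla u_2|)^2\le2(w+\sigma)S_\sigma$, we have $|I_\sigma|\le2\gamma w^\gamma S_\sigma$. Where $w$ is below a small threshold depending on $\ep$, the term $I_\sigma$ is therefore absorbed by half of the second term in \eqref{log}. Elsewhere $|I_\sigma|\le C(\ep)(|\nabla u_1|+|\nabla u_2|)^2$. By monotone convergence, $\zeta^2\sup_\sigma S_\sigma$ is integrable. Dominated convergence now allows us to replace $I_\sigma$ in \eqref{log} by its a.e.\ limit $\gamma w^{\gamma-1}|\nabla w|^2$. Since $w^{\gamma/2}\le Cw^{(\gamma-1)/2}$ and $u_i\le M_0$, Young's inequality gives \eqref{est2}.
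\end{proof}

\begin{lemma}\label{wcomp}
The family of total densities, $0<\ep\le1$, is precompact in $C([0,T];(\Ho)^*)$ and in $L^p(\ot)$ for every $p<\infty$.
\end{lemma}

\begin{proof}
The family is bounded in $L^\infty(\ot)$, and by \eqref{est1} its time derivatives are bounded in $L^2(0,T;(\Ho)^*)$. The Arzel\`a--Ascoli theorem gives the first claim. For two members $w,w'$ of the family,
\[
\ioT|w-w'|^{\gamma+2}\le C\ioT(w-w')(\Phi(w)-\Phi(w'))\le C\|w-w'\|_{L^2(0,T;(\Ho)^*)}
\]
by \eqref{est1}. The second claim follows.
\end{proof}

From now on a subscript $n$ refers to the approximate solution with $\ep=\ep_n\to0$, and letters without it denote limits. After passing to a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
w_n\to w\ \text{ a.e.\ and in }C([0,T];(\Ho)^*),\qquad c_n\to c\ \text{ weak$^*$ in }L^\infty(\ot),\\
\nabla\Phi(w_n)\wto\nabla\Phi(w),\qquad J_n\wto J,\qquad\ep_n\nabla u_{i,n}\wto0\quad\text{in }L^2(\ot).
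\end{gathered}
\end{equation}
Then $u_{1,n}\to u_1=cw$ and $u_{2,n}\to u_2=(1-c)w$ weak$^*$ in $L^\infty(\ot)$. As the reaction terms are linear in the densities for given $w$, also $R_{i,n}\to R_i=u_1F_i(w)+u_2G_i(w)$ weak$^*$. In particular $\pt w+\mdiv J=R$.

\begin{lemma}\label{dg}
Up to a null set, $\{w>0\}$ is covered by countably many open cylinders $Q\Subset\ot$, for each of which there are $h>0$ and $q>2$ such that
\begin{equation}\label{good}
w_n\ge h\ \text{ a.e.\ in }Q,\qquad\|\nabla w_n\|_{L^q(Q)}\le C\qquad\text{for all large }n.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. For almost every $(x_0,t_0)\in\{w>0\}$ there is $\kappa>0$ such that $\{\Phi(w)>3\kappa\}$ has density one at $(x_0,t_0)$ with respect to these cylinders. Fix such a point, and let $r\le1$ be such that $Q_{2r}\Subset\ot$. We use De Giorgi's iteration. For $j\ge0$ put
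\[
\kappa_j=\kappa(1+2^{-j}),\quad r_j=r(1+2^{-j}),\quad f_j=(\kappa_j-\Phi(w_n))^+,\quad Y_j=r^{-d-2}|Q_{r_j}\cap\{f_j>0\}|.
\]
Choose $\zeta\in C_c^\infty(Q_{r_j})$ with $0\le\zeta\le1$, $\zeta=1$ on $Q_{r_{j+1}}$ and $|\nabla\zeta|^2+|\Delta\zeta|+|\pt\zeta|\le C4^jr^{-2}$. Let $P_j=\int_{w_n}^\infty(\kappa_j-\Phi(s))^+ds$. Since $\Phi$ is Lipschitz on $[0,M_0]$ and $\kappa_j<\Phi(M_0)$, we have $f_j^2/C\le P_j\le Cf_j$. Testing \eqref{aw} with $-f_j\zeta^2$ and discarding a non-negative viscous term, we get
\begin{multline*}
\io(\zeta^2P_j)(x,t)dx+\int_0^t\!\!\io a(c_n)\zeta^2|\nabla f_j|^2\\
\le\int_0^t\!\!\io\Big(P_j(\pt\zeta^2+\ep_n\Delta\zeta^2)-a(c_n)f_j\nabla f_j\cdot\nabla\zeta^2-E_n\cdot\nabla(f_j\zeta^2)-R_nf_j\zeta^2\Big).
\end{multline*}
The functions $f_j,E_n,R_n$ are bounded, and the integrand on the right vanishes a.e.\ outside $Q_{r_j}\cap\{f_j>0\}$. Young's inequality and \eqref{emb} give
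\[
\|\zeta f_j\|^2_{L^{2\chi}(\ot)}\le C4^jr^dY_j .
\]
On $Q_{r_{j+1}}\cap\{f_{j+1}>0\}$ we have $\zeta f_j\ge2^{-j-1}\kappa$. Since $(d+2)/\chi=d$, it follows that $Y_{j+1}\le C16^{j\chi}Y_j^\chi$, with $C$ independent of $j,n,r$. Hence there is $\delta>0$, independent of $n$ and $r$, such that $Y_0\le\delta$ implies $Y_j\to0$, that is, $\Phi(w_n)\ge\kappa$ a.e.\ in $Q_r$.

By the a.e.\ convergence of $w_n$,
\[
\limsup_nY_0\le r^{-d-2}|Q_{2r}\cap\{\Phi(w)\le3\kappa\}|,
\]
and this is less than $\delta$ if $r$ is small. For such $r$ and large $n$, the function $w_n$ is bounded below on $Q_r$ by a positive constant. Then \eqref{aw} is uniformly parabolic in $Q_r$, with coefficient $a(c_n)\Phi'(w_n)+\ep_n$, and \eqref{est1} bounds $\nabla w_n$ in $L^2(Q_r)$. Lemma \ref{mey} gives \eqref{good} with $Q=Q_{r/2}$. Lindel\"of's theorem provides a countable subcover.
\end{proof}

We next derive a rigorous form of \eqref{model}. Because $w$ is not constant, $u_1$ must be compared with a suitable function of $w$. Given $w_*>0$ and $k\in[0,1]$, let $U$ solve
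\begin{equation}\label{ode}
U'(s)=\frac{\mu U(s)}{\mu U(s)+\nu(s-U(s))},\qquad U(w_*)=kw_* .
\end{equation}
The functions $0$ and $s$ solve this differential equation. Hence $U$ exists and is smooth on $(0,\infty)$, with $0\le U(s)\le s$ and $0\le U'\le1$.

\begin{lemma}\label{ent}
Let $Q$ be as in Lemma \ref{dg} and $U$ as in \eqref{ode}. On $Q$ put
\[
\bv_n=-\nabla w_n^\gamma,\qquad y_n=u_{1,n}-U(w_n),\qquad\theta_n=U'(w_n),
\]
\[
\mathcal V_n=(1-\theta_n)(\mu\bv_n+b_1)+\theta_n(\nu\bv_n+b_2).
\]
Then $\{\pt|y_n|+\mdiv(|y_n|\mathcal V_n)\}$ is precompact in $W^{-1,2}_\loc(Q)$.
\end{lemma}

\begin{proof}
We omit the index $n$. Let $X=(1-\theta)J_1-\theta J_2$. Insert $u_1=U(w)+y$ and $u_2=w-U(w)-y$ in $J_i=u_i(\mu_i\bv+b_i)-\ep\nabla u_i$. By \eqref{ode} we have $(1-\theta)\mu U(w)=\theta\nu(w-U(w))$, so the terms containing $\bv$ but not $y$ cancel. Also $\nabla y=(1-\theta)\nabla u_1-\theta\nabla u_2$. Thus
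\begin{equation}\label{X}
X=y\mathcal V+B-\ep\nabla y,\qquad B=(1-\theta)U(w)b_1-\theta(w-U(w))b_2 .
\end{equation}
Let $\beta(s)=\sqrt{s^2+\sigma^2}$. Test the two equations in \eqref{a1} with $(1-\theta)\beta'(y)\varphi$ and $-\theta\beta'(y)\varphi$, where $\varphi\in C_c^\infty(Q)$, and add. In the sense of distributions in $Q$,
\[
\pt\beta(y)+\mdiv(\beta'(y)X)=\beta''(y)\nabla y\cdot X+\beta'(y)\big((1-\theta)R_1-\theta R_2-U''(w)\nabla w\cdot J\big).
\]
With \eqref{X} this becomes
\begin{equation}\label{beta}
\pt\beta(y)+\mdiv(y\beta'(y)\mathcal V)-\ep\Delta\beta(y)=y\beta''(y)\nabla y\cdot\mathcal V-\ep\beta''(y)|\nabla y|^2+\beta'(y)f,
\end{equation}
where
\[
f=(1-\theta)R_1-\theta R_2-U''(w)\nabla w\cdot J-\mdiv B .
\]
By \eqref{good}, \eqref{est1} and (H4), $f$ is bounded in $L^1(Q)$ uniformly in $n$. As $\sigma\to0$, $y\beta''(y)$ tends to $0$ boundedly and pointwise, and $\nabla y\cdot\mathcal V\in L^1(Q)$. So \eqref{beta} shows that
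\[
\mathfrak m:=|f|+\ep\Delta|y|-\pt|y|-\mdiv(|y|\mathcal V)\ge0 .
\]
The non-negative distributions $\mathfrak m$ are bounded, uniformly in $n$, on each test function. They are therefore locally bounded Radon measures. By \eqref{est2}, $\ep\Delta|y|\to0$ in $W^{-1,2}(Q)$. By \eqref{good}, $|y|$ and $|y|\mathcal V$ are bounded in $L^q(Q)$. Lemma \ref{murat} finishes the proof.
\end{proof}

The following lemma is the main step. Given $V_1,V_2\in\R^d$ and $k\in[0,1]$, define
\[
A_k=\frac{1-k}\mu(V_1,1)+\frac k\nu(V_2,1)\in\R^{d+1},\qquad\ell_k(\eta)=A_k\cdot\eta .
\]
Thus $i\ell_k$ is the symbol of the operator $L_k$ in \eqref{model}.

\begin{lemma}\label{key}
There is a constant $C_0$, depending only on $\mu,\nu,V_1,V_2$, with the following property. Let $N\ge C_0$ be an integer, $L\ge1$ and $\delta\ge0$. On $\R^{d+1}$ let $\zeta$, $c_n$ and $g_n=\nabla\phi_n$ be real, with $\|\zeta\|=1$, $0\le c_n\le1$, $\phi_n\in L^2$, and
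\[
g_n\wto0,\qquad c_ng_n\wto Z\quad\text{in }L^2,\qquad\limsup_n\|g_n\|\le L.
\]
Assume:
\begin{enumerate}
\item[\textup{(a)}] for each $k\in\{0,\frac1N,\dots,1\}$, the sequence
\[
T^k_n=|\eta|^{-1}\Big(\ell_k\,\FT(\zeta|c_n-k|)+\xi\cdot\FT(|c_n-k|g_n)\Big)
\]
is the sum of a precompact sequence in $L^2$ and a sequence whose norms have upper limit at most $\delta$;
\item[\textup{(b)}] for each measurable $S\subset\R^{d+1}$,
\[
\limsup_n\left|\re\int_S\FT\big(a(c_n)g_n+\zeta c_n(V_1-V_2)\big)\cdot\overline{\hat g_n}\,d\eta\right|\le\delta L .
\]
\end{enumerate}
Then $\|Z\|^2\le C_0\left(L^2N^{-1/2}+NL\delta\right)$.
\end{lemma}

\begin{proof}
We ignore the null set $\{\xi=0\}$. Since $g_n$ is a gradient, $\hat g_n=\frac{\xi}{|\xi|}h_n$ with $h_n$ scalar and $h_n\wto0$. Therefore
\begin{equation}\label{I}
I^k_n:=\re\left(\FT(|c_n-k|g_n)\cdot\overline{\hat g_n}\right)=\re\left[\left(\frac{|\eta|}{|\xi|}T_n^k-\frac{\ell_k}{|\xi|}\FT(\zeta|c_n-k|)\right)\overline{h_n}\right].
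\end{equation}
By (a), for every bounded measurable $m$ and every $k=j/N$,
\begin{equation}\label{mT}
\limsup_n\left|\int m\,T_n^k\,\overline{h_n}\,d\eta\right|\le\delta L\|m\|_\infty .
\end{equation}
Let $V=\max\{|V_1|,|V_2|\}$ and $N\ge2(1+V)$. Consider the sets
\[
S_1=\{\ell_0\ell_1\le0\},\qquad S_2=\{\ell_0\ell_1>0,\ |\eta|\le N|\xi|\},\qquad S_3=\{|\eta|>N|\xi|\}.
\]
If $\eta\in S_1$, then $\ell_k(\eta)=0$ for some $k\in[0,1]$. This forces $|\tau|\le V|\xi|$, and so $|\eta|\le(1+V)|\xi|$. Hence the three sets form a partition. On each we define weights $\pi_0,\dots,\pi_N$, independent of $n$, and estimate the integral of $I_n=\sum_j\pi_jI_n^{j/N}$. Weights that are not specified are zero.

\emph{The set $S_1$.} Here $\min_j|\ell_{j/N}(\eta)|\le|A_1-A_0||\eta|/N\le C|\xi|/N$. Split $S_1$ into disjoint measurable sets $\Gamma_0,\dots,\Gamma_N$ with $|\ell_{j/N}|\le C|\xi|/N$ on $\Gamma_j$, and let $\pi_j=1$ on $\Gamma_j$. We have $\|\FT(\zeta|c_n-k|)\|\le1$ and $\sum_j\|h_n\|_{L^2(\Gamma_j)}\le\sqrt{N+1}\,\|g_n\|$. So \eqref{I} and \eqref{mT} give
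\begin{equation}\label{S1}
\limsup_n\int_{S_1}I_n\,d\eta\le CNL\delta+CLN^{-1/2}.
\end{equation}

\emph{The set $S_2$.} Let $\pi_0=\ell_1/(\ell_0+\ell_1)$ and $\pi_N=\ell_0/(\ell_0+\ell_1)$. Then
\[
\pi_0\frac{\ell_0}{|\xi|}\FT(\zeta c_n)+\pi_N\frac{\ell_1}{|\xi|}\FT(\zeta(1-c_n))=\pi_0\frac{\ell_0}{|\xi|}\hat\zeta .
\]
The right side is a fixed element of $L^2(S_2)$, so its pairing with $h_n$ tends to $0$. By \eqref{I} and \eqref{mT},
\begin{equation}\label{S2}
\limsup_n\int_{S_2}I_n\,d\eta\le2NL\delta .
\end{equation}

\emph{The set $S_3$.} Let $\pi_0=\mu/(\mu+\nu)$ and $\pi_N=\nu/(\mu+\nu)$. Then
\[
(\mu+\nu)I_n=\re\big(\FT(a(c_n)g_n)\cdot\overline{\hat g_n}\big).
\]
On $S_3$ we have $\mu|\ell_0|\ge|\eta|-(1+V)|\xi|\ge|\eta|/2$. By the definition of $T^0_n$,
\[
\FT(\zeta c_n)=\frac{|\eta|}{\ell_0}T_n^0-\frac{\xi}{\ell_0}\cdot\FT(c_ng_n),\qquad\text{where}\quad\frac{|\eta|}{|\ell_0|}\le2\mu,\quad\frac{|\xi|}{|\ell_0|}\le\frac{2\mu}N .
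\]
Using this in (b) with $S=S_3$, together with \eqref{mT}, we obtain
\begin{equation}\label{S3}
\limsup_n\int_{S_3}I_n\,d\eta\le CL\delta+CL^2N^{-1}.
\end{equation}

The weights are non-negative and have sum $1$. By Proposition \ref{pos},
\[
\int I_n\,d\eta\ge\|\FT(c_ng_n)-K\hat g_n\|^2,
\]
where $K$ is bounded and independent of $n$. The function inside the norm converges weakly to $\hat Z$. Weak lower semicontinuity and \eqref{S1}--\eqref{S3} give the result.
\end{proof}

\begin{lemma}\label{flux}
We have $c_n\nabla\Phi(w_n)\wto c\nabla\Phi(w)$ in $L^2(\ot)$.
\end{lemma}

\begin{proof}
Fix a cylinder $Q$ from Lemma \ref{dg}. Then $\nabla w_n\wto\nabla w$ in $L^q(Q)$. Take any subsequence along which
\[
c_n(\nabla w_n-\nabla w)\wto\mathbf d\ \text{ in }L^2(Q),\qquad(1+|\nabla w_n|)^2\wto H\ \text{ in }L^{q/2}(Q).
\]
We show that $\mathbf d=0$ a.e.\ in $Q$.

\emph{Freezing the coefficients.} Let $z_*\in Q$ be a Lebesgue point of $H$, and a Lebesgue point in the $L^2$ sense of $w,\nabla w,b_1,b_2$ and $\mathbf d$. Almost every point has these properties. Put
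\[
w_*=w(z_*),\qquad p_*=\gamma w_*^{\gamma-1},\qquad\bv_*=-p_*\nabla w(z_*),\qquad V_i=\mu_i\bv_*+b_i(z_*).
\]
Fix $\zeta_1\in C_c^\infty(\R^{d+1})$ with $\|\zeta_1\|=1$, and let $\zeta(z)=r^{-\frac{d+1}2}\zeta_1\big(\frac{z-z_*}r\big)$, with $r$ so small that $\zeta$ is supported in $Q$. Define
\[
\psi_n=\zeta(w_n-w),\qquad g_n=-p_*\nabla\psi_n ,
\]
and extend these and $c_n$ by zero outside $Q$. For fixed $r$ we have $\psi_n\to0$, $g_n\wto0$ and $c_ng_n\wto Z=-p_*\zeta\mathbf d$ in $L^2$. Moreover $\limsup_n\|g_n\|^2\le4p_*^2\int\zeta^2H\le L^2$, where $L\ge1$ can be chosen independent of $r$ for small $r$.

Write $X_n\approx Y_n$ if $\lim_{r\to0}\limsup_n\|X_n-Y_n\|=0$, and let
\[
\rho_n=|w_n-w_*|(1+|\nabla w_n|)+|\nabla w-\nabla w(z_*)|+\sum_i|b_i-b_i(z_*)| .
\]
Then $\zeta\rho_n\approx0$. For the last two terms this is the choice of $z_*$. For the first,
\[
\lim_n\int\zeta^2|w_n-w_*|^2(1+|\nabla w_n|)^2=\int\zeta^2|w-w_*|^2H\le M_0^2\int\zeta^2|H-H(z_*)|+H(z_*)\int\zeta^2|w-w_*|^2,
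\]
which tends to $0$ with $r$. Since
\[
\zeta\bv_n-\zeta\bv_*-g_n=(p_*-\gamma w_n^{\gamma-1})\zeta\nabla w_n-p_*\zeta(\nabla w-\nabla w(z_*))+p_*(w_n-w)\nabla\zeta,
\]
we conclude that
\begin{equation}\label{vel}
\zeta\bv_n\approx\zeta\bv_*+g_n .
\end{equation}
Now fix $N\ge C_0$. We verify (a) and (b) of Lemma \ref{key} with a number $\delta=\delta(r)$ that tends to $0$ with $r$.

\emph{Condition} (a). Let $k=j/N$, take $U$ from \eqref{ode} with these $w_*$ and $k$, and let $X_n=\zeta|y_n|(\mathcal V_n,1)$ in the notation of Lemma \ref{ent}. We have
\[
\big||y_n|-w_*|c_n-k|\big|+\Big|\theta_n-\frac{\mu k}{a(k)}\Big|\le C|w_n-w_*|,\qquad1-\frac{\mu k}{a(k)}=\frac{\nu(1-k)}{a(k)}.
\]
Replacing $|y_n|$, $\theta_n$ and $b_i$ in $X_n$ by $w_*|c_n-k|$, $\mu k/a(k)$ and $b_i(z_*)$ thus causes an error of at most $C|\zeta|\rho_n$. By \eqref{vel},
\begin{equation}\label{frozen}
\frac{a(k)}{\mu\nu w_*}X_n\approx|c_n-k|\big(\zeta A_k+(g_n,0)\big).
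\end{equation}
For fixed $r$, the fields $X_n$ are bounded in $L^2$ and have a common compact support, so they are precompact in $W^{-1,2}(\R^{d+1})$. By Lemma \ref{ent}, so are their space-time divergences. Hence
\[
\frac\eta{|\eta|}\cdot\hat X_n=\frac{\eta\cdot\hat X_n}{1+|\eta|}+\frac\eta{|\eta|}\cdot\frac{\hat X_n}{1+|\eta|}
\]
is precompact in $L^2$. Applying $\frac\eta{|\eta|}\cdot\FT$ to the right side of \eqref{frozen} gives exactly $T_n^k$. This proves (a), as only finitely many $k$ are involved.

\emph{Condition} (b). Subtracting $\pt w+\mdiv J=R$ from \eqref{aw} and multiplying by $\zeta$, we get
\[
\pt\psi_n+\mdiv\big(\zeta(J_n-J)\big)=f_n,
\]
where $f_n$ is bounded in $L^2$ for fixed $r$. Take the Fourier transform, multiply by $\overline{\hat\psi_n}$ and take real parts. The term $i\tau|\hat\psi_n|^2$ disappears, and we find
\[
\left|\re\left(\FT(\zeta(J_n-J))\cdot\overline{\hat g_n}\right)\right|\le p_*|\hat f_n||\hat\psi_n|\quad\text{a.e.}
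\]
The right side tends to $0$ in $L^1$ as $n\to\infty$. On the other hand,
\[
J_n=w_n\big(c_n(\mu\bv_n+b_1)+(1-c_n)(\nu\bv_n+b_2)\big)-\ep_n\nabla w_n,
\]
so \eqref{vel} gives
\[
w_*^{-1}\zeta J_n\approx a(c_n)g_n+\zeta c_n(V_1-V_2)+\zeta V_2 .
\]
The functions $\zeta J$ and $\zeta V_2$ do not depend on $n$, and $\mathbf 1_S\hat g_n\wto0$, so they contribute nothing in the limit. This proves (b), with $\delta(r)$ independent of $S$.

\emph{Conclusion.} Lemma \ref{key} gives
\[
p_*^2\int\zeta^2|\mathbf d|^2\le C_0\left(L^2N^{-1/2}+NL\delta(r)\right).
\]
Letting first $r\to0$ and then $N\to\infty$, we obtain $\mathbf d(z_*)=0$. Hence $c_n\nabla w_n\wto c\nabla w$ in $L^2(Q)$ for the whole sequence. Since $\Phi'(w_n)\to\Phi'(w)$ boundedly a.e., the assertion of the lemma holds on $Q$.

By Lemma \ref{dg}, every weak limit point of $c_n\nabla\Phi(w_n)$ in $L^2(\ot)$ equals $c\nabla\Phi(w)$ a.e.\ on $\{w>0\}$. Finally,
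\[
|\nabla\Phi(w_n)|\le Cw_n^{\frac{\gamma+1}2}\big|\nabla w_n^{\frac{\gamma+1}2}\big| .
\]
By \eqref{est2}, $\nabla\Phi(w_n)\to0$ in $L^1(\{w=0\}\cap\mathcal K)$ for every compact $\mathcal K\subset\ot$. So the limit point and $\nabla\Phi(w)$ both vanish a.e.\ on $\{w=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
By \eqref{conv} and Lemma \ref{flux},
\[
J_{1,n}\wto-\mu c\nabla\Phi(w)+u_1b_1,\qquad J_{2,n}\wto-\nu(1-c)\nabla\Phi(w)+u_2b_2\quad\text{in }L^2(\ot).
\]
By \eqref{est1}, $\pt u_{i,n}\wto\pt u_i$ in $L^2(0,T;(\Ho)^*)$, so the initial values are preserved. Passing to the limit in \eqref{a1}--\eqref{a2} shows that $(u_1,u_2)$ is a weak solution. Statements (ii) and (iii) follow from \eqref{est2} and Theorem \ref{athm}.

It remains to prove the strong convergence in (i). Testing \eqref{aw} with $\Phi(w_n)$ gives
\[
\io\Psi(w_n(x,T))dx+\ioT a(c_n)|\nabla\Phi(w_n)|^2\le\io\Psi(w^{(0)})dx+\ioT\big(E_n\cdot\nabla\Phi(w_n)+R_n\Phi(w_n)\big).
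\]
By Lemma \ref{chain}, the limit functions satisfy the same relation with equality. Since $E_n=w_n(c_nb_1+(1-c_n)b_2)$, Lemma \ref{flux} shows that the right side converges to its counterpart for the limit. Also $w_n(\cdot,T)\wto w(\cdot,T)$ in $L^2(\Omega)$ and $\Psi$ is convex. Therefore
\[
\limsup_n\ioT a(c_n)|\nabla\Phi(w_n)|^2\le\ioT a(c)|\nabla\Phi(w)|^2 .
\]
We have $a(c_n)\to a(c)$ weak$^*$ and, by Lemma \ref{flux}, $a(c_n)\nabla\Phi(w_n)\wto a(c)\nabla\Phi(w)$. Expanding the square, we obtain
\[
\limsup_n\ioT a(c_n)|\nabla\Phi(w_n)-\nabla\Phi(w)|^2\le0 .
\]
Since $a(c_n)\ge\min\{\mu,\nu\}$, the proof is complete.
\end{proof}

Lemmas \ref{dg}--\ref{flux} make no use of the boundary condition. In particular the same proof works on the flat torus, which for $d=1$ is the setting of \cite{El}. It also gives the following result in the whole space, which extends the corollary in \cite{PX} to $\mu\ne\nu$.

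\begin{corollary}
Assume \textup{(H1)} and \textup{(H2)}, and let $u_1^{(0)},u_2^{(0)}\in L^\infty(\R^d)$ be non-negative. Then there are bounded non-negative functions $u_1,u_2$ on $\R^d\times(0,T)$ with $w^{\frac{\gamma+1}2}\in L^2(0,T;W^{1,2}_\loc(\R^d))$ such that, for $i=1,2$ and all $\varphi\in C_c^\infty(\R^d\times[0,T))$,
\[
\int_0^T\!\!\int_{\R^d}\big(-u_i\pt\varphi+\mu_iu_i\nabla w^\gamma\cdot\nabla\varphi-R_i\varphi\big)dxdt=\int_{\R^d}u_i^{(0)}\varphi(x,0)dx .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{athm} with $\Omega=B_n(0)$, $\ep=1/n$ and $b_1=b_2=0$. The solutions satisfy $w_n\le e^{\Lambda T}\|w^{(0)}\|_\infty$, and we take this number as $M_0$. For $\zeta\in C_c^\infty(\R^d)$ and large $n$, the constant in \eqref{est2} depends on $\zeta$ and $M_0$ but not on the domain. Hence $\nabla\Phi(w_n)$ and $J_{i,n}$ are bounded in $L^2(B\times(0,T))$ for every ball $B$, and $\ep_n\nabla u_{i,n}\to0$ there.

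For $0\le\zeta\in C_c^\infty(B)$, the sequence $\zeta w_n$ is therefore precompact in $C([0,T];(W^{1,2}(B))^*)$. Pairing $\zeta(w_n-w_m)$ with $\Phi(w_n)-\Phi(w_m)$, as in Lemma \ref{wcomp}, shows that $w_n$ is locally precompact in $L^1$. Along a diagonal subsequence, $w_n$ converges a.e.\ and the weak convergences in \eqref{conv} hold on every $B\times(0,T)$. Lemmas \ref{dg}, \ref{ent} and \ref{flux} apply there without change, and we may pass to the limit in \eqref{a1}.
\end{proof}

\end{document}
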